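\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Tutte's linear relation and planarity beyond the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol and Krushkal characterized planarity of $3$-connected cubic graphs by Tutte's linear relation for the flow polynomial at $Q=(3-\sqrt5)/2$. This relation belongs to a one-parameter family. We prove that the criterion is valid for every real $Q<\gamma$ other than $0,1,2$, where $\gamma=2.5466\ldots$ is a flow root of the cube, and that it fails at $\gamma$. It follows that it is valid at every irrational Beraha number. We determine exactly the edges at which the relation holds; for cyclically $4$-edge-connected graphs a single edge decides planarity. The criterion is also extended to all bridgeless graphs, where the optimal threshold is $32/27$, and an analogue is proved for the chromatic polynomial.
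\end{abstract}

\maketitle

\section{Introduction}

The work of Birkhoff and Lewis \cite{BL} showed that planarity imposes linear relations on chromatic polynomials which do not follow from contraction and deletion. The first of them has the following form for the flow polynomial $F$. Let $e$ be an edge of a cubic graph $G$. Label the other half-edges at one end of $e$ by $1,2$, and those at the other end by $3,4$. Let $G_{ij|kl}$ be obtained by removing $e$ with its ends and joining $i$ to $j$ and $k$ to $l$. If $G$ is drawn in the plane so that $1,2,3,4$ surround $e$ in this order, then for all $Q$
\begin{multline}\label{rel}
(Q-1)F_G(Q)+(Q-2)F_{G_{12|34}}(Q)-F_{G_{14|23}}(Q)\\
=(Q^2-3Q+1)\,F_{G_{13|24}}(Q).
\end{multline}
Let $\phi=(1+\sqrt5)/2$. At $Q=\phi^{\pm2}$ the right side disappears, leaving the dual of Tutte's linear relation \cite{T} and its Galois conjugate
\begin{equation}\label{golden}
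F_G(\phi^{-2})+\phi\,F_{G_{14|23}}(\phi^{-2})+\phi^2F_{G_{12|34}}(\phi^{-2})=0.
\end{equation}

An edge of an abstract cubic graph has two \emph{ribbon structures}, which differ by exchanging the labels $3$ and $4$. The main theorem of Agol and Krushkal \cite{AK} says that a $3$-connected cubic graph is planar exactly when each of its edges has a ribbon structure satisfying (\ref{golden}). Their proof expresses the error in (\ref{golden}) as a sum of terms of one sign, and it depends on the loop value $Q-1$ being negative. Their later paper \cite{AK2} concerns Tutte's quadratic identity, which we do not consider.

This paper determines how far the linear criterion extends. Let $\gamma=2.5466\ldots$ be the real root of $Q^3-9Q^2+29Q-32$. Theorem \ref{cubic} shows that (\ref{rel}) characterizes planarity of $3$-connected cubic graphs for every real $Q<\gamma$ except $0,1,2$. The exceptions are necessary, and the criterion fails at $\gamma$. The theorem also locates the edges at which the relation fails: they are precisely the edges of the non-planar pieces obtained by splitting along $3$-edge cuts. So for a cyclically $4$-edge-connected graph it suffices to test one edge, chosen arbitrarily.

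In Theorem \ref{general} we remove the hypotheses on degrees and connectivity. The resulting criterion applies to all bridgeless graphs when $Q\le 32/27$, $Q\ne0,1$, and this threshold is also optimal. Both ranges contain $\phi^{-2}$, so both theorems strengthen \cite{AK} at its own value of $Q$. Finally, it is observed in \cite[Section 5.2]{AK} that Tutte's linear relation for the chromatic polynomial holds for some non-planar graphs. Theorem \ref{chromatic} says exactly when it holds.

As in \cite{AK}, we isolate the coefficient of the crossing in the expansion of the part of the graph outside a disk. The main task is to show that this coefficient has no zeros on a half-line. For this we use results and methods of Jackson \cite{J3,J4} and of Jackson and Sokal \cite{JS}. The two paths theorem supplies the structural information.

\section{The flow polynomial, graphs with terminals, and the two paths theorem}

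This section sets up notation, states the known results that will be used, and computes the error term in (\ref{rel}). Graphs may have loops and parallel edges, but $3$-connected graphs are simple. Let $n(A)$ be the dimension of the cycle space of an edge set $A$. Then
$$F_G(Q)=\sum_{A\subseteq E(G)}(-1)^{|E(G)\smallsetminus A|}\,Q^{n(A)}.$$
If $G'$ and $G''$ are obtained by shrinking the two sides of a $2$-edge cut, respectively a $3$-edge cut, then \cite{SZ,J3}
\begin{equation}\label{factor}
F_G=\frac{F_{G'}F_{G''}}{Q-1},\qquad\text{respectively}\qquad F_G=\frac{F_{G'}F_{G''}}{(Q-1)(Q-2)}.
\end{equation}
A $3$-edge-connected cubic graph $K$ is either $3$-connected or the graph $\Theta$ formed by three parallel edges. For such $K$ define the polynomial
$$f_K=(-1)^{|V(K)|/2-1}\frac{F_K}{(Q-1)(Q-2)}.$$
Thus $f_\Theta=1$, and for the cube $f_K=-(Q^3-9Q^2+29Q-32)$. The following results are collected in the survey \cite{J2}.

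\begin{thm}\label{known}
\begin{enumerate}
\item {\rm (Jackson \cite{J3,J4})} If $K$ is a $3$-edge-connected cubic graph, then $f_K(Q)>0$ for all $Q<\gamma$.
\item {\rm (Wakelin, see \cite{EHJ})} If $G$ is bridgeless, $Q\le32/27$ and $Q\neq1$, then $F_G(Q)\ne0$.
\item {\rm (Jackson \cite{J1})} If $G$ is loopless, $Q\le32/27$ and $Q\ne0,1$, then the chromatic polynomial satisfies $\chi_G(Q)\ne0$.
\item {\rm (Thomassen \cite{Th2})} The flow roots of $2$-connected planar graphs are dense in $[32/27,3]$.
\end{enumerate}
\end{thm}

\subsection{Graphs with terminals}
Let $H$ be a graph with a distinguished set of vertices, called \emph{terminals}. The other vertices are \emph{inner}. Put $\epsilon(H)=(-1)^{|E(H)|-i}$, where $i$ is the number of inner vertices. The components of $A\subseteq E(H)$ define a partition $\pi(A)$ of the terminals. Let $[H]$ be the vector with coordinates
$$[H]_\pi=\epsilon(H)\sum_{A:\ \pi(A)=\pi}(-1)^{|E(H)\smallsetminus A|}\,Q^{n(A)}.$$
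This is a signed version of the class of $H$ in the flow category of \cite{AK}, with terminals of any degree allowed.

Suppose a fixed graph $H'$ is glued to $H$ along the terminals of $H$, and some vertices of $H'$ are declared to be the terminals of the union. Then $[H\cup H']$ is a linear function of $[H]$. Indeed, for $A'\subseteq E(H')$, both $\pi(A\cup A')$ and $n(A\cup A')-n(A)$ depend only on $\pi(A)$ and $A'$. Hence linear relations among these vectors may be applied inside larger graphs.

If $g$ is a non-loop edge with an inner end, then
\begin{equation}\label{dc}
[H]=[H\smallsetminus g]+[H/g].
\end{equation}
A loop contributes a factor $1-Q$, and an isolated inner vertex contributes a factor $-1$. It follows that $[H]=0$ if $H$ has an inner vertex of degree one, and that subdividing an edge does not change $[H]$.

\subsection{The error term}
Let $H$ have four terminals $x_1,\dots,x_4$. A \emph{cross} is a pair of vertex-disjoint paths, one from $x_1$ to $x_3$ and one from $x_2$ to $x_4$. Define
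$$C(H)=[H]_{13|24},\qquad \overline C(H)=[H]_{14|23}.$$
If $H$ has no cross then $C(H)$ is an empty sum, so it is zero.

Let $H_{ij|kl}$ be $H$ with the edges $x_ix_j$ and $x_kx_l$ added. Let $H_\times$ be $H$ with a new vertex joined to all four terminals. Put
$$\Delta_H=F_{H_{12|34}}+F_{H_{14|23}}+(Q^2-3Q+1)F_{H_{13|24}}-(Q-1)F_{H_\times}.$$
For an edge $e$ of a cubic graph $G$, let $H(G,e)$ be obtained by deleting $e$ and splitting its two ends into four terminals of degree one, numbered by a ribbon structure. In this case $H_\times$ is a subdivision of $G/e$, and $F_{G/e}=F_G+F_{G_{12|34}}$. So (\ref{rel}) is the equation $\Delta_{H(G,e)}(Q)=0$.

\begin{lem}\label{error}
For every graph $H$ with four terminals,
$$\Delta_H=\epsilon(H)\,Q(Q-1)(Q-2)(Q-3)\,C(H).$$
\end{lem}

\begin{proof}
For a graph $H'$ attached at the terminals, the subset expansion gives $F_{H\cup H'}=\epsilon(H)\sum_\pi[H]_\pi F_{H'/\pi}$, where $H'/\pi$ is obtained by identifying the terminals in each block of $\pi$. For the four graphs $H'$ in question, a singleton block of $\pi$ produces a bridge and contributes zero. The remaining values of $F_{H'/\pi}/(Q-1)$ are
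$$\begin{array}{c|cccc}
\pi&12|34&14|23&13|24&\times\\ \hline
12|34&Q-1&1&1&Q-1\\
14|23&1&Q-1&1&Q-1\\
1234&Q-1&Q-1&Q-1&Q^2-3Q+3\\
13|24&1&1&Q-1&Q-1
\end{array}$$
The scalar product with $(1,\,1,\,Q^2-3Q+1,\,1-Q)$ is zero for the first three rows and $Q(Q-2)(Q-3)$ for the last.
\end{proof}

In particular, (\ref{rel}) holds for plane graphs. For $Q\ne1,2$ the first three rows are independent, so up to a scalar (\ref{rel}) is the only relation among the four flow polynomials which holds for every $H$ drawn in a disk with its terminals in order on the boundary. At $Q=0,1,2,3$ it holds for all graphs.

\subsection{The two paths theorem}
We use the following form \cite[(2.4)]{RST} of a theorem due to Jung, Seymour, Shiloach, Thomassen, and Robertson and Seymour. By the neighbors of a vertex set we mean its neighbors outside the set.

\begin{thm}\label{twopaths}
Let $y_1,\dots,y_k$ be distinct vertices of a graph $H$. At least one of the following holds.
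\begin{enumerate}
\item There are disjoint paths from $y_a$ to $y_c$ and from $y_b$ to $y_d$, for some $a<b<c<d$.
\item Some set $W$ of at least two vertices, containing no $y_i$, has at most three neighbors.
\item $H$ can be drawn in a disk with $y_1,\dots,y_k$ on the boundary in this order.
\end{enumerate}
\end{thm}

\section{A planarity criterion for cubic graphs}

A $3$-edge cut in a $3$-connected cubic graph $G$ is \emph{non-trivial} if each side has more than one vertex. If there is no such cut, $G$ is \emph{cyclically $4$-edge-connected}. Shrinking either side of a non-trivial cut splits $G$ into two smaller $3$-connected cubic graphs, each of which inherits the three edges of the cut. Repeat this, in any order, until all the graphs are cyclically $4$-edge-connected, and call them the \emph{pieces} of $G$. Every edge of a piece is an edge of $G$, and $G$ is planar if and only if all its pieces are.

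We say that (\ref{rel}) \emph{holds at $e$} if it holds for at least one of the two ribbon structures at $e$. The main result is the following.

\begin{thm}\label{cubic}
Let $Q$ be a real number with $Q<\gamma$ and $Q\neq0,1,2$, or a Galois conjugate of such a number. Let $e$ be an edge of a $3$-connected cubic graph $G$. Then {\rm(\ref{rel})} holds at $e$ if and only if every piece containing $e$ is planar. In particular:
\begin{enumerate}
\item $G$ is planar if and only if {\rm(\ref{rel})} holds at every edge.
\item If $G$ is cyclically $4$-edge-connected, it is planar if and only if {\rm(\ref{rel})} holds at the single edge $e$.
\end{enumerate}
Statement {\rm(1)} is false for $Q=\gamma$, and for $Q=0,1,2,3,4$.
\end{thm}

\begin{cor}
The criteria {\rm(1)} and {\rm(2)} are valid at the Beraha number $2+2\cos(2\pi/n)$ if and only if this number is not an integer.
\end{cor}

\begin{proof}
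The integer values are $0,\dots,4$. In the other cases the number is irrational and $\varphi(n)\ge4$. The mean of its Galois conjugates is then $2+2\mu(n)/\varphi(n)\le5/2$, so one of them is less than $\gamma$.
\end{proof}

The relation used here involves four edges for every $n$. In general it differs from the relations at Beraha numbers obtained from Jones--Wenzl projectors in \cite{FK}.

The theorem rests on the next lemma. At $Q=\phi^{-2}$ it gives the strict inequality used in \cite{AK}.

\begin{lem}\label{key}
Let $e$ be an edge of a $3$-connected cubic graph $G$, with either ribbon structure. If $H=H(G,e)$ has a cross, then $C(H)>0$ for every real $Q<\gamma$.
\end{lem}

The proof passes to graphs with one vertex of large degree, as in \cite{BL,J3,J4}. The flow polynomials of these graphs have zeros in $(2,\gamma)$ \cite{J3}. We therefore work with the whole vector $[H]$, and show that it stays in an explicit cone.

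\subsection{Marked cubic graphs}
Let $\mathcal P$ consist of the zero polynomial and the real polynomials which are strictly positive on $(-\infty,\gamma)$. This set is closed under sums and products. It contains every $f_K$, by Theorem \ref{known}(1). It also contains
$$r_0=0,\qquad r_k=1+(2-Q)+\dots+(2-Q)^{k-1}\quad(k\ge1),$$
since $2-Q>-1$ when $Q<\gamma$.

Let $K$ be a $3$-edge-connected cubic graph with a root vertex $z$, and let $m\colon E(K)\to\mathbb Z_{\ge0}$. Subdivide each edge $g$ by $m(g)$ vertices, called \emph{marks}. Join every mark to one new terminal $h$, and split $z$ into three terminals of degree one. Denote the resulting graph by $T(K,z,m)$. For $K=\Theta$ it is a star with three marked legs, and we write $Y(i,j,k)$, where $i,j,k$ are the numbers of marks.

Two local identities are needed. Let $L_k$ be a path between terminals $a,b$ with $k$ marks joined to $h$, and let $R$ consist of the two edges $ah,bh$. Then
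\begin{equation}\label{edge}
[L_k]=[L_0]+r_k[R].
\end{equation}
For $k=1$ this is (\ref{dc}) applied to the edge at $h$. For the inductive step, join $L_k$ and $L_1$ end to end and expand both. Joining $R$ to $L_0$ gives $R$, and joining $R$ to $R$ gives $R$ with a loop. So the coefficient of $[R]$ is $r_k+1+(1-Q)r_k=r_{k+1}$.

The second identity is
\begin{equation}\label{star}
[T(K,z,0)]=f_K\,[Y(0,0,0)].
\end{equation}
To see it, eliminate all edges not incident to a terminal by (\ref{dc}) and the loop rule. A resulting graph has an inner vertex of degree one unless its three edges form a star. Hence the left side is a multiple of $[Y(0,0,0)]$. Gluing the vertex $z$ back shows that the multiple is $f_K$. The isolated terminal $h$ plays no role in (\ref{star}) and may be omitted.

If $g$ is an edge of a cyclically $4$-edge-connected cubic graph $K$, let $K\ominus g$ be obtained by deleting $g$ and suppressing its ends. This cubic graph is $3$-edge-connected. Indeed, it has no loops, so a cut with at most two edges would have at least two vertices on each side. Restoring $g$ would give a cut of $K$ with at most three edges and at least two vertices on each side.

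\begin{lem}\label{cone}
Every vector $[T(K,z,m)]$ is a finite linear combination of the vectors $[Y(i,j,k)]$ with coefficients in $\mathcal P$.
\end{lem}

\begin{proof}
Use induction on $|V(K)|$ and, for fixed $K$, on the number of marks. There is nothing to prove for $K=\Theta$.

Suppose $K$ has a non-trivial $3$-edge cut, and let $S$ be the side not containing $z$. Let $K'$ be obtained by shrinking the complement of $S$ to a vertex $z'$, and $K''$ by shrinking $S$. In $T(K,z,m)$, subdivide each edge of the cut next to its end in $S$. The three new vertices, together with $h$, cut off a subgraph $T(K',z',m')$. By induction it may be replaced by a combination of graphs $Y(i,j,k)$ with coefficients in $\mathcal P$. Each replacement produces a graph $T(K'',z,m'')$, and the inductive hypothesis applies again.

Now let $K$ be cyclically $4$-edge-connected. Suppose that an edge $g$ not incident to $z$ is marked, and apply (\ref{edge}) to it:
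$$[T(K,z,m)]=[T(K,z,m_0)]+r_{m(g)}\,[T(K\ominus g,z,m_1)].$$
In the first term the marks on $g$ have been erased. In the second, the two ends of $g$ have become marks. The inductive hypothesis applies to both terms.

In the remaining case all marks lie on the three edges at $z$. Then (\ref{star}) gives $[T(K,z,m)]=f_K[Y(i,j,k)]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Write $C(G,e)$ and $\overline C(G,e)$ for the two coordinates of $[H(G,e)]$ defined above. Changing the ribbon structure exchanges them. We show by induction on $|V(G)|$ that they belong to $\mathcal P$.

First let $G$ be cyclically $4$-edge-connected. Let $g$ be the edge containing the half-edge $1$, and let $z$ be the end of $e$ carrying the half-edges $3,4$. Then
$$H(G,e)=T(G\ominus g,z,m),$$
with $h=x_1$ and a single mark, at the end of $g$ away from $e$. By Lemma \ref{cone} it suffices to compute $C(Y(i,j,k))$, where $i,j,k$ count the marks on the legs ending at $x_2,x_3,x_4$.

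Expand all three legs by (\ref{edge}). If the leg of $x_2$ or of $x_4$ is replaced by $R$, that terminal is adjacent only to $x_1$, and there is no cross. If no leg is replaced by $R$, then $x_1$ is isolated. The remaining term has coefficient $r_j$. Its graph consists of the edge $x_1x_3$ and an inner vertex joined to $x_1,x_2,x_4$, and it has $C=1$. Therefore
$$C(Y(i,j,k))=r_j\in\mathcal P.$$

Now split $G$ along a non-trivial $3$-edge cut into $G'$ and $G''$. If $e$ is not in the cut, say $e$ belongs to $G'$, then (\ref{star}) gives
\begin{equation}\label{away}
C(G,e)=f_{G''}\,C(G',e),\qquad \overline C(G,e)=f_{G''}\,\overline C(G',e).
\end{equation}
If $e$ is in the cut, subdivide the other two edges of the cut by vertices $y,y'$. Then $H(G,e)$ is the union of $H(G',e)$, with terminals $x_1,x_2,y,y'$, and $H(G'',e)$, with terminals $y,y',x_3,x_4$. An edge set induces $13|24$ exactly when its two parts induce either $x_1y|x_2y'$ and $yx_3|y'x_4$, or the same partitions with $y$ and $y'$ exchanged. In these cases $n(A)$ is the sum of the values for the two parts. The sign $\epsilon$ is multiplicative. The partition $14|23$ is treated in the same way, so with the evident notation
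\begin{equation}\label{through}
C=C'C''+\overline C{}'\,\overline C{}'',\qquad \overline C=C'\,\overline C{}''+\overline C{}'C''.
\end{equation}
Both (\ref{away}) and (\ref{through}) preserve membership in $\mathcal P$, which completes the induction.

It remains to know that $C(H)$ is not the zero polynomial when $H$ has a cross. This is a special case of Lemma \ref{local}, whose proof does not use the present section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Both sides of (\ref{rel}) are integer polynomials, so we may assume that $Q$ is real, $Q<\gamma$ and $Q\ne0,1,2$. By Lemma \ref{error}, the relation holds at $e$ if and only if $C\,\overline C$ vanishes at $Q$.

Suppose $G$ is cyclically $4$-edge-connected. If $G$ is planar, the relation holds. Conversely, if it holds at $e$, then by Lemma \ref{key} the graph $H=H(G,e)$ has no cross for one of the ribbon structures. Apply Theorem \ref{twopaths} to the terminals of $H$. Suppose a set $W$ as in (2) exists, and add to it each inner vertex having at least two edges to $W$. Each neighbor of $W$ accounts for at most one edge leaving the enlarged set. This gives a cut of $G$ with at most three edges, separating $W$ from both ends of $e$, a contradiction. Hence $H$ can be drawn in a disk with its terminals in order, and $G$ is planar.

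For general $G$ use induction along the splittings that define the pieces. In the situation of (\ref{away}), $C\,\overline C$ vanishes if and only if $C'\,\overline C{}'$ does. In the situation of (\ref{through}),
$$C\,\overline C=C'\,\overline C{}'\big((C'')^2+(\overline C{}'')^2\big)+C''\,\overline C{}''\big((C')^2+(\overline C{}')^2\big).$$
Both sums of squares are positive. Indeed, in a $3$-connected graph the ends of $e$ are joined by two internally disjoint paths avoiding $e$, and these give a cross for one of the ribbon structures. All the factors are non-negative. So the relation holds at $e$ in $G$ if and only if it holds at $e$ in both $G'$ and $G''$. This proves the characterization, and (1) and (2) follow.

At $Q=0,1,2,3$ the relation holds for every graph. For $Q=\gamma$ let $K$ be the cube, and for $Q=4$ let $K$ be the Petersen graph, so that $f_K(Q)=0$. Replace every vertex of $K_{3,3}$ by a copy of $K$ with one vertex removed. The resulting cubic graph is $3$-connected and non-planar. For each edge $e$, some copy contains neither end of $e$. By (\ref{factor}), all four flow polynomials in (\ref{rel}) are divisible by $f_K$. Thus the relation holds at every edge.
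\end{proof}

\begin{remark}
Lemma \ref{key} includes the values $Q=0,1,2$. At these values the criteria of Theorem \ref{cubic} are therefore valid for the derivative of (\ref{rel}) with respect to $Q$.
\end{remark}

\section{A planarity criterion for all bridgeless graphs}

Edges alone cannot detect planarity without $3$-connectivity. For example, insert a cycle of length two into every edge of $K_{3,3}$. Each edge of the resulting cubic graph has a ribbon structure with no cross. We therefore allow paths in place of edges.

Let $P$ be a path with at least one edge in a graph $G$. Delete the edges and vertices of $P$, giving each of the other half-edges at these vertices a new end of degree one. Call the resulting graph $G_P$, and let $X$ be the set of new ends. A \emph{ribbon structure} along $P$ is a cyclic order on $X$ obtained by drawing the tree formed by $P$ and these half-edges in a disk, with $X$ on the boundary.

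Divide $X$ into four non-empty consecutive intervals, and identify the vertices of the $i$th interval in $G_P$ to a terminal $x_i$. This gives a graph $H$ with four terminals. We say that \emph{the relation holds along $P$} if there is a ribbon structure for which $\Delta_H(Q)=0$ for every such division. For an edge of a cubic graph this is the condition of the previous section.

\begin{thm}\label{general}
Let $Q$ be a real number with $Q\le32/27$ and $Q\ne0,1$, or a Galois conjugate of such a number.
\begin{enumerate}
\item A bridgeless graph is planar if and only if the relation holds along every path.
\item A $3$-connected graph is planar if and only if the relation holds along every edge.
\item A $4$-connected graph is planar if and only if the relation holds along one arbitrarily chosen edge.
\end{enumerate}
Statement {\rm(1)} is false for a dense set of $Q$ in $[32/27,3]$, even for $2$-connected graphs.
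\end{thm}

Let $H^+$ denote $H$ with an edge added between each pair of non-adjacent terminals. The theorem follows from a local statement.

\begin{lem}\label{local}
Let $H$ be a graph with four terminals such that $H^+$ is bridgeless. Let $Q\le32/27$, $Q\ne1$. Then $C(H)$ vanishes at $Q$ if and only if $H$ has no cross.
\end{lem}

\subsection{Weighted graphs}
We adapt the method of Jackson and Sokal \cite{JS}, which uses an interval of edge weights closed under series and parallel reduction. For weights $\omega=(\omega_g)$ put
$$C(H,\omega)=\epsilon(H)\sum_{A:\ \pi(A)=13|24}Q^{n(A)}\prod_{g\notin A}(-\omega_g),$$
so that $C(H)=C(H,1)$. For $Q\le0$ let $I=(0,1]$, and for $0<Q\le32/27$ let $I=[3Q/4,\,4/3]$. In both cases $1\in I$, and in the second case $Q\in I$.

\begin{lem}\label{weighted}
Let $Q\le32/27$. Suppose that $H$ has a cross, $H^+$ is loopless and $2$-connected, and all weights lie in $I$. Then $C(H,\omega)>0$.
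\end{lem}

\begin{proof}
Two edges of weights $\alpha,\beta$ meeting at an inner vertex of degree two may be replaced by one edge of weight $\sigma$, without changing $C$. Two parallel edges may be replaced by one edge of weight $\tau$, at the cost of a factor $\alpha+\beta-Q$. Here
$$1-\sigma=(1-\alpha)(1-\beta),\qquad \tau=\frac{\alpha\beta}{\alpha+\beta-Q}.$$
If $\alpha,\beta\in I$, the factor is positive and $\sigma,\tau\in I$. For $Q\le0$ this is immediate. For $Q>0$ the factor is at least $Q/2$, and
$$1-Q/\tau=(1-Q/\alpha)(1-Q/\beta).$$
Each of the maps $\alpha\mapsto1-\alpha$ and $\alpha\mapsto1-Q/\alpha$ takes $I$ bijectively onto $[-1/3,\,1-3Q/4]$. This interval is closed under multiplication because $1/9\le1-3Q/4<1$.

We use induction on the number of edges. If $H$ has parallel edges, merge two of them. If it has none but has an inner vertex of degree two, suppress that vertex. Both operations preserve the hypotheses. So assume that $H$ is simple and that its inner vertices have degree at least three.

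If there are no inner vertices, only $A=\{x_1x_3,x_2x_4\}$ contributes, and $C(H,\omega)$ is the product of the weights of the other edges.

Otherwise there is an edge $g$ with an inner end such that $H^+\smallsetminus g$ and $H^+/g$ are both $2$-connected. If $H^+$ is $3$-connected, any edge with an inner end will do. If not, every $2$-vertex cut $\{a,b\}$ leaves a component $D$ without terminals, since the terminals form a clique. Choose the cut and $D$ with $|D|$ least. The degree condition gives $|D|\ge2$. Let $J$ be the graph induced on $D\cup\{a,b\}$, with the edge $ab$ added if it is absent. A cut of $J$ with at most two vertices would leave a component avoiding $a$ and $b$, contradicting the choice of $D$. Thus $J$ is $3$-connected. Deleting or contracting an edge $g$ inside $D$ leaves $J$ $2$-connected, and hence leaves $H^+$ $2$-connected.

For this edge,
$$C(H,\omega)=C(H/g,\omega)+\omega_g\,C(H\smallsetminus g,\omega).$$
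Neither graph on the right has a loop. By induction each term is positive if its graph has a cross, and otherwise it is zero. A cross of $H$ survives in $H/g$ if it uses $g$, and in $H\smallsetminus g$ if it does not. So the sum is positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $H_0$ be the part of $H$ lying in the block of $H^+$ which contains the four terminals. Let $B_1,\dots,B_s$ be the other blocks, counting loops as blocks. Every path of $H$ between terminals lies in $H_0$, and $n(A)$ is additive over blocks. Therefore
$$C(H)=\pm\,C(H_0)\prod_iF_{B_i}.$$
The blocks $B_i$ are bridgeless, so their factors are non-zero by Theorem \ref{known}(2). If $H$ has a cross then so does $H_0$, and $C(H_0)>0$ by Lemma \ref{weighted}. If $H$ has no cross then $C(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $Q$ is real and lies in the stated range. Let $H$ arise from a path $P$ in a bridgeless graph $G$. Identifying all the terminals of $H$ gives $G/P$, so $H^+$ is bridgeless. Some division of $X$ produces a cross if and only if $G_P$ has two disjoint paths whose ends alternate in $X$. By Lemmas \ref{error} and \ref{local}, the relation holds along $P$ exactly when some ribbon structure admits no such pair of paths. If $G$ is planar, the ribbon structure given by a drawing has this property.

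For (1), let $G$ be non-planar. Take a subdivision of $K_{3,3}$ or $K_5$ in $G$, and let $P$ be one of its subdivided edges, with ends $v,v'$. Consider the other half-edges of the subdivision at $v$ and $v'$. In any ribbon structure, those at $v$ are consecutive among them.

For $K_{3,3}$ there are two at each end. Both ways of matching those at $v$ with those at $v'$ are realized by disjoint paths in $G_P$, and one of the two matchings alternates. For $K_5$, suppose the three half-edges at $v$ lead, in order, to the branch vertices $a,b,c$. Join the first to the third through the subdivided edge $ac$. Join the second, through $b$, to a half-edge at $v'$. These paths are disjoint and their ends alternate. In both cases the relation fails along $P$.

For (2), we argue as in \cite{AK}. By a theorem of Kelmans \cite{Ke} and Thomassen \cite{Th1}, a $3$-connected non-planar graph other than $K_5$ has a cycle with three pairwise crossing chords. So the path $P$ above may be chosen to be an edge.

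For (3), suppose the relation holds along $e=vv'$, and apply Theorem \ref{twopaths} to $G_e$ and $X$. A set $W$ as in (2) of that theorem has at most three neighbors in $G$. By $4$-connectivity, $G$ then has at most three vertices outside $W$, two of which are $v$ and $v'$. Each of $v,v'$ has degree at least four, so it sends at least two edges into $W$. But then $W$ has four neighbors in $X$, a contradiction. Hence $G_e$ can be drawn in a disk with $X$ in the given order, and $G$ is planar.

Finally, let $B$ be a $2$-connected graph with $F_B(Q)=0$, where $Q>1$, and let $ab$ be an edge of $B$. Fix two vertices $s,s'$ of $K_{3,3}$. Attach four copies of $B\smallsetminus ab$ to $K_{3,3}$, each by the edges $as$ and $bs'$. The resulting graph is $2$-connected and non-planar, and every path in it avoids one of the copies. By (\ref{factor}), each flow polynomial occurring in any $\Delta_H$ is divisible by $F_B/(Q-1)$. So the relation holds along every path. Such values of $Q$ are dense in $[32/27,3]$ by Theorem \ref{known}(4).
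\end{proof}

\section{The chromatic relation for non-planar graphs}

Let $H$ be a loopless graph containing a cycle $\Gamma=x_1x_2x_3x_4$. Write $\chi$ for its chromatic polynomial. Write $\chi_{13}$, $\chi_{24}$ and $\chi_{13|24}$ for the chromatic polynomials obtained by identifying $x_1$ with $x_3$, identifying $x_2$ with $x_4$, and making both identifications. The Birkhoff--Lewis relation for $\Gamma$ is
\begin{equation}\label{chromrel}
\chi-(Q-2)(\chi_{13}+\chi_{24})+(Q^2-3Q+1)\,\chi_{13|24}=0.
\end{equation}
At $Q=\phi+1$, contraction and deletion turn it into Tutte's original identity
$$\chi_{H+x_1x_3}+\chi_{H+x_2x_4}=\phi^{-3}(\chi_{13}+\chi_{24}).$$

\begin{thm}\label{chromatic}
Let $0<Q\le32/27$ and $Q\ne1$, or let $Q$ be a Galois conjugate of such a number, for example $\phi+1$. Then {\rm(\ref{chromrel})} holds if and only if $H$ has no cross. If $H+x_1x_3$ is $4$-connected, then {\rm(\ref{chromrel})} holds for $H$ with no edge $x_1x_3$ if and only if $H+x_1x_3$ is planar.
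\end{thm}

\begin{proof}
Again we may assume $0<Q\le32/27$. Let $H'=H\smallsetminus E(\Gamma)$, and let $k(A)$ be the number of components of $(V(H),A)$. In the expansion $\chi=\sum_A(-1)^{|A|}Q^{k(A)}$, sum first over the edges of $\Gamma$, and do the same for the other three polynomials. The left side of (\ref{chromrel}) becomes
$$\sum_{A\subseteq E(H')}(-1)^{|A|}Q^{k(A)-|\pi(A)|}\,d(\pi(A)),$$
where $d(\pi)$ is the left side of (\ref{chromrel}) for $\Gamma/\pi$.

If $\pi$ identifies adjacent vertices of $\Gamma$, then $d(\pi)=0$. For the other partitions, the values of $(\chi,\chi_{13},\chi_{24},\chi_{13|24})$ divided by $Q(Q-1)$ are, up to symmetry,
$$(Q^2-3Q+3,\,Q-1,\,Q-1,\,1),\qquad (Q-1,\,Q-1,\,1,\,1),\qquad(1,1,1,1).$$
So the only non-zero value is $d(13|24)=Q(Q-1)(Q-2)(Q-3)$. Since $k(A)=|V(H)|-|A|+n(A)$, the relation is equivalent to $C(H',\omega)=0$ with all weights equal to $Q$.

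Factor this sum over blocks as in Lemma \ref{local}. Each block $B_i$ contributes $\chi_{B_i}(Q)$, up to a sign and a power of $Q$, and this is non-zero by Theorem \ref{known}(3). Since $Q\in I$, Lemma \ref{weighted} proves the first assertion.

Now let $H+x_1x_3$ be $4$-connected. Then alternative (2) of Theorem \ref{twopaths} cannot occur for $H$ and $x_1,\dots,x_4$. So if $H$ has no cross, $H+x_1x_3$ is planar. Conversely, in a $4$-connected plane graph the triangles $x_1x_2x_3$ and $x_1x_3x_4$ bound faces. Then $\Gamma$ bounds a face of $H$, and there is no cross.
\end{proof}

The examples showing that $\gamma$ and $32/27$ are optimal use cuts with three and two edges, respectively. We have not determined the optimal thresholds under the stronger connectivity hypotheses of Theorem \ref{cubic}(2) and Theorem \ref{general}(2),(3). In particular, we do not know whether the positivity in Lemma \ref{key} persists up to $Q=\phi+1$ for cyclically $4$-edge-connected graphs.

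\end{document}
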